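\documentclass[leqno,12pt]{article}
\title{Separable Integer Partition Classes:\\ A Characterization and the Andrews-Gordon Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{AGB}{Andrews-Gordon-Bressoud Identities}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary set of partitions to be a separable integer partition (SIP) class. It yields the exact range of validity of Andrews' general theorem on such classes, and a converse. We then answer Andrews' question about the Andrews-Gordon series, with the first summation index counting parts. The series of modulus $M$ comes from an SIP class of modulus $k$, in $m$ colors and recognized by a finite automaton, if and only if $m\ge\lfloor M/2\rfloor-1$ and $k$ lies in the semigroup generated by $2$ and $M-4$.
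\end{abstract}

\section{Introduction}\label{sec1}

Andrews' method of separable integer partition classes \cite{SIP} accounts for a series such as the one in the first G\"ollnitz-Gordon identity,
\begin{equation}\label{GG}
\sum_{n\ge0}\frac{q^{n^2}(-q;q^2)_n}{(q^2;q^2)_n}=\frac1{(q;q^8)_\infty(q^4;q^8)_\infty(q^7;q^8)_\infty},
\end{equation}
by splitting each partition into two pieces, one counted by the numerator and one by the denominator. Our aim is to find exactly how far this method reaches. The test case is
\begin{equation}\label{mod7}
\sum_{n\ge0}\frac{q^{n^2}}{(q)_n}\sum_{j=0}^n q^{j^2}\qb nj=\prod_{n\not\equiv0,\pm3\ (\mathrm{mod}\ 7)}\frac1{1-q^n},
\end{equation}
for which an interpretation in the same style is asked for at the end of \cite{SIP}. Here
\[
(A;q)_n=\prod_{i=0}^{n-1}(1-Aq^i),\qquad (q)_n=(q;q)_n,\qquad \qb nj=\frac{(q)_n}{(q)_j(q)_{n-j}},
\]
$1/(q)_n=0$ for $n<0$, and $\NN=\{0,1,2,\dots\}$.

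We write parts in nondecreasing order. A set $\PP$ of partitions is an \emph{SIP class with modulus $k$} if it has a subset $\BB$, the \emph{basis}, with the following property. For each $n\ge1$, only finitely many $\beta\in\BB$ have $n$ parts, and the partitions
\begin{equation}\label{decomp}
(\beta_1+\pi_1)+\cdots+(\beta_n+\pi_n),\qquad \beta\in\BB,\quad 0\le\pi_1\le\cdots\le\pi_n,\quad k\mid\pi_i,
\end{equation}
run through the members of $\PP$ with $n$ parts exactly once. The generating function for these members is then $b_\BB(n)/(q^k;q^k)_n$, where $b_\BB(n)$ generates the basis elements with $n$ parts.

The general theorem of \cite{SIP} (Theorem 1 of the arXiv version) concerns positive integers $c_r\equiv r\pmod k$ and nonnegative integers $d_r$, for $1\le r\le k$. Let $\PP(c,d)$ be the set of partitions in which each part $\lambda_i\equiv r\pmod k$ satisfies $\lambda_i\ge c_r$ and, when $i>1$, also $\lambda_i-\lambda_{i-1}\ge d_r$. The theorem asserts that $\PP(c,d)$ is an SIP class with modulus $k$. Further families of SIP classes have since been found by Dragovi\'c and Sto\v si\'c \cite{DS}, by He and his collaborators \cite{CHTW,CHHZ,HHLZ}, and by Dhar, Goswami and Li \cite{DGL}.

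Andrews' theorem needs a hypothesis. Take $k=2$, $c_1=7$, $c_2=2$ and $d_1=d_2=2$. Both $2+7$ and $4+7$ would have to lie in the basis, and then
\begin{equation}\label{counter}
4+9=(2+2)+(7+2)=(4+0)+(7+2)
\end{equation}
would have two decompositions.

In section~\ref{sec2} we characterize all SIP classes, their moduli and their generating functions. In particular, $\PP(c,d)$ is an SIP class if and only if
\begin{equation}\label{range}
c_s<\min(c_1,\dots,c_k)+d_s+k\qquad(1\le s\le k).
\end{equation}
The three applications in sections 3--5 of \cite{SIP} satisfy \eqref{range}. Section~\ref{sec3} treats classes recognized by a finite automaton, which include those given by the usual difference conditions at any distance. There we obtain a spectral constraint on their generating functions.

Sections~\ref{sec4}--\ref{sec6} settle the question about \eqref{mod7}, and the same question for every Andrews-Gordon-Bressoud identity. For \eqref{mod7}, with $n$ counting parts, the answer is as follows. Parts of two colors are necessary. With two colors there is an explicit SIP class of modulus $1$, and there is a class defined by conditions on adjacent parts which admits every modulus $k\ge2$. However, no class of modulus $1$ can be recognized by a finite automaton, whatever the number of colors. The general statement is Theorem~\ref{main}.

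\section{General Theory}\label{sec2}

It costs nothing to allow colors. A partition in $m$ colors is a sequence $0<\lambda_1\le\cdots\le\lambda_n$ together with colors $y_1,\dots,y_n\in\{1,\dots,m\}$, written as subscripts. In \eqref{decomp} each part keeps its color. Ordinary partitions are the case $m=1$. We put no restriction on the order of the colors of equal parts, so the usual colored partitions and overpartitions are subclasses. Every class is understood to contain the empty partition.

The \emph{gaps} of $\lambda$ are $g_1=\lambda_1$ and $g_i=\lambda_i-\lambda_{i-1}$ for $i>1$. The \emph{type} of $\lambda$ is the sequence of pairs $(y_i,\lambda_i\bmod k)$. We let $T_i$ be the operation that adds $k$ to each of $\lambda_i,\dots,\lambda_n$. It preserves the type, increases $g_i$ by $k$, and fixes the other gaps.

\begin{theorem}\label{char}
For any set $\PP$ of partitions in $m$ colors, the following are equivalent.
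\begin{itemize}
\item[(A)] $\PP$ is an SIP class with modulus $k$.
\item[(B)] For every partition $\lambda$,
\begin{itemize}
\item[(i)] if $\lambda\in\PP$, then $T_i\lambda\in\PP$ for all $i$;
\item[(ii)] if $T_i\lambda\in\PP$ and $T_j\lambda\in\PP$ for some $i\ne j$, then $\lambda\in\PP$.
\end{itemize}
\item[(C)] For each type $w$ that occurs in $\PP$ there are integers $d_1(w),\dots,d_n(w)$ such that a partition of type $w$ lies in $\PP$ exactly when $g_i\ge d_i(w)$ for all $i$.
\end{itemize}
In this case the basis is unique. It has one element of each type that occurs, and it consists of the members not of the form $T_i\mu$ with $\mu\in\PP$.
\end{theorem}

\begin{proof}
Fix a type $w$ of length $n$. The gap vectors of the partitions of type $w$ are $g^0+kz$ with $z\in\NN^n$, where $g^0$ is the least one. Let $Z\subseteq\NN^n$ correspond to the members of $\PP$. The operation $T_i$ adds the unit vector $e_i$ to $z$, and the partitions \eqref{decomp} with a fixed $\beta$ fill out an orthant $z+\NN^n$.

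Any two orthants meet, and there are finitely many types of each length. So (A) holds exactly when every $Z$ is empty or a single orthant. This is (C), and the description of the basis follows. Clearly (C) implies (B).

Assume (B). By (i), $Z+\NN^n\subseteq Z$. Let $z,z'\in Z$, and suppose that their coordinatewise minimum is not in $Z$. Choose $p$ maximal subject to
\[
\min(z,z')\le p\le\max(z,z'),\qquad p\notin Z.
\]
Neither $p\ge z$ nor $p\ge z'$ holds, so $p_i<z_i$ and $p_j<z'_j$ for some $i,j$. Since $p\ge\min(z,z')$, we have $i\ne j$. By maximality $p+e_i$ and $p+e_j$ lie in $Z$, which contradicts (ii). Thus $Z$ is closed under minima. If it is nonempty, it has a least element and is an orthant.
\end{proof}

\begin{corollary}\label{moduli}
Suppose that $\PP$ is an SIP class for at least one modulus. Then $k$ is a modulus of $\PP$ if and only if (i) holds for $k$. Hence the set of moduli is closed under addition. Every nonempty set of positive integers closed under addition is the set of moduli of some class of ordinary partitions.
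\end{corollary}

\begin{proof}
Let $k'$ be a modulus, and assume (i) for $k$. If $T_i\lambda,T_j\lambda\in\PP$ with $i\ne j$, then $T_i^{k'}\lambda,T_j^{k'}\lambda\in\PP$. These two have the same type modulo $k'$ as $\lambda$, and each gap of $\lambda$ is the corresponding gap of one of them. By (C) for $k'$, $\lambda\in\PP$. This proves (ii) for $k$. Also, (i) for two integers implies (i) for their sum.

Given $S$ closed under addition, let $\PP$ consist of the partitions with $g_1-1,g_2,\dots,g_n\in S\cup\{0\}$. For $k\in S$, condition (C) holds. For $k\notin S$, condition (i) fails at the partition $1$.
\end{proof}

\begin{theorem}\label{exact}
If \eqref{range} holds, then $\PP(c,d)$ is an SIP class with modulus $k$. If \eqref{range} fails, then $\PP(c,d)$ is not an SIP class for any modulus.
\end{theorem}

\begin{proof}
Let $c_r$ be the least of $c_1,\dots,c_k$, and assume \eqref{range}. If $i>1$ and $\lambda_i\equiv s$, the conditions on the gaps give $\lambda_i\ge c_r+d_s>c_s-k$, and hence $\lambda_i\ge c_s$. So the lower bounds on $\lambda_2,\lambda_3,\dots$ are redundant, and (C) holds.

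Suppose instead that $c_s-k\ge c_r+d_s$ for some $s$. The partition $\lambda$ with the two parts $c_r$ and $c_s-k$ is not in $\PP(c,d)$, while $T_1\lambda$ and $T_2\lambda$ are. So $k$ is not a modulus. Since (i) holds for $k$, Corollary~\ref{moduli} shows that there is no modulus.
\end{proof}

\begin{remark}
In the example \eqref{counter} even the form of the generating function is lost. The members with two parts are generated by
\[
\frac{q^6+q^9+q^{11}-q^{13}+q^{16}+q^{17}}{(q^2;q^2)_2}.
\]
\end{remark}

Next we prove a converse to Andrews' theorem. A \emph{partition ideal} \cite[Ch.~8]{Book} is a set of ordinary partitions closed under deletion of parts. It has \emph{finite order} if there is an $\ell$ with this property: $\lambda$ is a member whenever, for each interval of $\ell$ consecutive integers, the parts of $\lambda$ in that interval form a member.

\begin{theorem}\label{ideals}
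A partition ideal $\PP$ of finite order is an SIP class with modulus $k$ if and only if there are $c_r,d_{rs}\in\NN\cup\{\infty\}$ such that $\PP$ is defined by
\begin{equation}\label{nn}
\lambda_1\ge c_{r_1},\qquad \lambda_i-\lambda_{i-1}\ge d_{r_{i-1}r_i}\quad(i>1),
\end{equation}
where $r_i$ is the residue of $\lambda_i$ modulo $k$.
\end{theorem}

\begin{proof}
Any set defined by \eqref{nn} satisfies (C). Conversely, assume (C). Let $c_r$ be the least one-part member congruent to $r$, or $\infty$ if there is none. If no two-part member has residues $(r,s)$, put $d_{rs}=\infty$.

Otherwise those members are given by lower bounds on $\lambda_1$ and on $\lambda_2-\lambda_1$; call the second bound $d_{rs}$. Because $\PP$ is an ideal, they have $\lambda_1\ge c_r$, and $c_s<\infty$. Because the order is finite, $c_r$ together with any large part congruent to $s$ is a member. So the first bound may be taken to be $c_r$. Thus \eqref{nn} is correct for partitions with at most two parts, and it is necessary for all partitions.

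Now let $\lambda$ satisfy \eqref{nn}. If the single part $\lambda_{i-1}$ is a member, then so is the pair $\lambda_{i-1},\lambda_i$, and hence so is $\lambda_i$. By induction all single parts and all adjacent pairs are members.

Fix $i$, and increase every gap except $g_i$ by a multiple of $k$ larger than $\ell$. An interval of $\ell$ integers now contains at most one part, or just the parts numbered $i-1$ and $i$. By (i) these form members, so the new partition is in $\PP$. It has the same type $w$ and the same $i$th gap as $\lambda$. Hence $g_i\ge d_i(w)$ for each $i$, and $\lambda\in\PP$.
\end{proof}

\begin{remark}
Gordon's condition $\lambda_{i+\ell}-\lambda_i\ge2$, with $\ell\ge2$, does not define an SIP class for any modulus. Indeed, for $k=2$ condition (i) holds, while (ii) fails at $2+\cdots+2$ with $\ell+1$ parts. So an interpretation of \eqref{mod7} must use other partitions.
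\end{remark}

\begin{theorem}\label{gf}
Let $n\ge1$, let $b(q)$ be a polynomial with nonnegative integer coefficients, and put $b^0(q)=m^nq^n(q^k;q^k)_n/(q)_n$. Then $b(q)=b_\BB(n)$ for some SIP class with modulus $k$ in $m$ colors if and only if
\[
\frac{b^0(q)-b(q)}{1-q^k}
\]
has nonnegative coefficients. The choices for different $n$ are independent.
\end{theorem}

\begin{proof}
Let $e(w)$ be the least sum of a partition of type $w$. The class of all partitions satisfies (C), so $b^0(q)=\sum_wq^{e(w)}$. By Theorem~\ref{char}, a basis is an arbitrary choice of at most one partition of each type. The sums available in type $w$ are $e(w),e(w)+k,e(w)+2k,\dots$.

So we must assign distinct types to the exponents $j$ of $b(q)$, taken with multiplicity, in such a way that $j\in e(w)+k\NN$. For this it is necessary that each set $\{j,j-k,j-2k,\dots\}$ contain no more exponents of $b(q)$ than of $b^0(q)$. Assigning the exponents in increasing order shows that it is sufficient. This is the stated condition.
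\end{proof}

\section{Finite State Classes}\label{sec3}

By Theorem~\ref{gf}, an SIP class may be quite arbitrary. The classes that occur in partition identities are given by finitely many rules. We make this precise with automata; for an earlier use of automata in partition identities see \cite{TT}.

Encode a partition by the word
\[
0^{g_1}y_1\,0^{g_2}y_2\cdots0^{g_n}y_n
\]
in the letters $0,1,\dots,m$. We call $\PP$ \emph{finite state} if its words form a regular language. Suppose, for instance, that the defining conditions compare the parts, and the differences $\lambda_i-\lambda_{i-j}$ for bounded $j$, with constants depending on nearby residues and colors. Then the class is finite state, since a reader of the word need only remember a residue, a few colors, and a few sizes and gaps up to a fixed bound. This covers $\PP(c,d)$, the classes \eqref{nn}, and the billiard partitions of \cite{ADR}.

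\begin{theorem}\label{transfer}
Let $\PP$ be finite state. Given an automaton for $\PP$, one can decide whether a given $k$ is a modulus, and whether there is any modulus. If $k$ is a modulus, then
\begin{equation}\label{matrix}
b_\BB(n)=u^TA(q^n)A(q^{n-1})\cdots A(q)\,v,
\end{equation}
where $u,v$ are vectors of zeros and ones, and $A(x)$ is a square matrix over $\NN[x]$. If each part of color $y$ has weight $t_y$, the same holds over $\NN[x,t_1,\dots,t_m]$.
\end{theorem}

\begin{proof}
The operation $T_i$ inserts $0^k$ just before $y_i$. Run three copies of a deterministic automaton for $\PP$, and let two of them read such an insertion at guessed places. This shows that the partitions violating (i) or (ii) form a regular language, whose emptiness can be decided.

This language depends on $k$ only through the map that $0^k$ induces on the states. Choose $\omega\ge1$ so that the map of $0^\omega$ is idempotent. If $k$ is a modulus, then so is $k\omega$ by Corollary~\ref{moduli}, and hence so is $\omega$. So to decide whether there is a modulus, it is enough to test $\omega$.

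By the last sentence of Theorem~\ref{char}, the words of $\BB$ also form a regular language. Take a deterministic automaton for it, and discard the states that lie on no accepting path. No cycle is labeled by zeros alone, since $\BB$ has finitely many elements with $n$ parts. Let $A_{pp'}(x)$ be the sum of $t_yx^g$ over the words $0^gy$ that lead from $p$ to $p'$. This sum is finite. Let $u$ and $v$ mark the initial and the accepting states. Since $\sum\lambda_i=\sum(n+1-i)g_i$, we obtain \eqref{matrix}.
\end{proof}

One sequence may have many representations \eqref{matrix}. The next theorem finds something that they must share.

Draw an edge from $p$ to $p'$ when $A_{p'p}\ne0$. A \emph{block} of $A$ is the principal submatrix on a strongly connected component that contains an edge. We write $\rho_C(x)$ for the spectral radius of $C(x)$. We use the Perron-Frobenius theorem \cite[Ch.~8]{HJ}: the spectral radius of a nonzero irreducible nonnegative matrix is a positive simple eigenvalue with a positive eigenvector. By simplicity, it depends analytically on the entries, as does the eigenvector with coordinate sum $1$.

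\begin{theorem}\label{compare}
Let the entries of the square matrix $A(x)$ be polynomials with nonnegative real coefficients. Let the entries of the square matrix $B(x)$ be positive and real analytic for $x>0$. Suppose that
\begin{equation}\label{two}
u^TA(q^n)\cdots A(q)\,v=q^{hn}\,\tilde u^TB(q^n)\cdots B(q)\,\tilde v
\end{equation}
for all $n\ge1$ and all real $q>1$, where $h$ is constant and $u,v,\tilde u,\tilde v$ are nonzero nonnegative vectors. Then some block $C$ of $A$ has $\rho_C(x)=\rho_B(x)$ for all $x>0$.
\end{theorem}

\begin{proof}
Fix $s>0$, put $q=e^{s/n}$, and let $n\to\infty$. Implied constants may depend on $s$ and on the data in \eqref{two}. Let $\|X\|$ be the sum of the entries of $X$.

Let $C$ be a block of $A$, or $B$ itself, and let $\xi(x)$ be its normalized positive eigenvector. For $1\le l\le2n$, corresponding coordinates of $\xi(q^{l-1})$ and $\xi(q^l)$ agree up to a factor $e^{O(1/n)}$. Hence so do those of $C(q^l)\xi(q^{l-1})$ and $\rho_C(q^l)\xi(q^l)$. Iterating, and replacing a Riemann sum by an integral, we find for $0\le i\le j\le2n$ that
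\begin{equation}\label{adiabatic}
\log\|C(q^j)\cdots C(q^{i+1})\|=\frac ns\int_{si/n}^{sj/n}\log\rho_C(e^\tau)\,d\tau+O(1).
\end{equation}

Now take \eqref{two} with $n'=n+O(1)$ factors and the same $q$. As $B$ is positive, the entries of $B(q^{n'})\cdots B(q)$ are within a bounded factor of one another. Therefore
\begin{equation}\label{growth}
\log\bigl(u^TA(q^{n'})\cdots A(q)v\bigr)=\frac ns f(s)+O(1),\qquad f(s)=\int_0^s\log\rho_B(e^\tau)\,d\tau.
\end{equation}

The product on the left is a sum over walks from the support of $v$ to the support of $u$. The $l$th step is weighted by the corresponding entry of $A(q^l)$. Call a nonempty sequence of distinct blocks $C_1,\dots,C_\ell$ a \emph{route} if some such walk meets them in this order. Routes exist, because there are walks of every length. Put
\[
\Phi(s)=\max\sum_{i=1}^{\ell}\int_{\tau_{i-1}}^{\tau_i}\log\rho_{C_i}(e^\tau)\,d\tau,
\]
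the maximum being over all routes and all $0=\tau_0\le\cdots\le\tau_\ell=s$. We claim that $f=\Phi$.

A walk never returns to a component that it has left, so all but $O(1)$ of its steps lie inside blocks. Group the walks of length $n$ by their endpoints, their exceptional steps, and the times of those steps. There are $n^{O(1)}$ groups. By \eqref{adiabatic}, each contributes at most $\exp(n\Phi(s)/s+O(1))$. So $f(s)\le\Phi(s)$ by \eqref{growth}.

For the reverse inequality, take a route and points $\tau_i$ that attain the maximum, and put $n_i=\lfloor n\tau_i/s\rfloor$. For each $i$ choose a largest entry of $C_i(q^{n_i})\cdots C_i(q^{n_{i-1}+1})$. It is the total weight of the walks in $C_i$ between two particular vertices. Join these vertices in order, and to the supports of $v$ and $u$, by fixed walks of bounded length. This produces distinct walks of one length $n'=n+O(1)$. Each of the $n$ original steps is delayed by $O(1)$, which changes its weight by a factor $e^{O(1/n)}$. By \eqref{adiabatic} the total weight is at least $\exp(n\Phi(s)/s+O(1))$. So $f(s)\ge\Phi(s)$, and the claim holds.

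Finally, delete from a maximizing route the blocks with $\tau_{i-1}=\tau_i$, and let $C$ be the last block that remains. Moving only the last point $\tau_\ell$ gives
\[
f(s')\ge f(s)+\int_s^{s'}\log\rho_C(e^\tau)\,d\tau
\]
for all $s'$ near $s$, on either side. Both sides are differentiable in $s'$ and they agree at $s$. Hence their derivatives agree there, and $\rho_B(e^s)=\rho_C(e^s)$. There are finitely many blocks, so one of them serves for uncountably many $s$. By analyticity it serves for all $x>0$.
\end{proof}

\section{Andrews-Gordon}\label{sec4}

From now on $M\ge4$, $R=\lfloor M/2\rfloor-1$ and $1\le a\le R+1$. Let $\epsilon=1$ if $M$ is odd and $\epsilon=2$ if $M$ is even, and put
\begin{equation}\label{Gdef}
G^M_a(n)=\sum_{n=N_1\ge N_2\ge\cdots\ge N_R\ge0}
\frac{q^{N_1^2+\cdots+N_R^2+N_a+\cdots+N_R}}{(q)_{N_1-N_2}\cdots(q)_{N_{R-1}-N_R}(q^\epsilon;q^\epsilon)_{N_R}}.
\end{equation}
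The following identities are due to Andrews \cite{A74} for odd $M$ and to Bressoud \cite{B80} for even $M$.

\begin{AGB}
\[
\sum_{n\ge0}G^M_a(n)=\frac{(q^a;q^M)_\infty(q^{M-a};q^M)_\infty(q^M;q^M)_\infty}{(q)_\infty}.
\]
\end{AGB}

Identity \eqref{mod7} is the case $M=7$, $a=3$. We say that a class \emph{interprets} $G^M_a$ if, for each $n$, its members with $n$ parts are generated by $G_a^M(n)$. This is the sense in which \eqref{GG} is interpreted in \cite{SIP}.

\begin{theorem}\label{main}
Let $k,m\ge1$.
\begin{itemize}
\item[(a)] Some SIP class with modulus $k$ in $m$ colors interprets $G^M_a$ if and only if $m\ge R$ and $k\in2\ZZ+(M-4)\ZZ$.
\item[(b)] Some finite state SIP class with modulus $k$ in $m$ colors interprets $G^M_a$ if and only if $m\ge R$ and $k\in2\NN+(M-4)\NN$. In that case conditions on single parts and adjacent pairs suffice.
\end{itemize}
\end{theorem}

We construct the classes here and prove necessity in section~\ref{sec5}. We shall drop the superscript $M$ when it is fixed, and put $G_{M-a}=G_a$.

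\begin{remark}
The partitions in Lemma~\ref{local} are essentially known. They come from the successive rank theorem \cite{A72,B80s}. The first class is that of Jing, Misra and Savage \cite{JMS}. The second lists the peaks of Bressoud's lattice paths \cite{B89}; see also \cite{AB}. For the role of $N_1$ in these models see \cite{B89,CM,Russell}. What we need is their moduli and the recurrence \eqref{rec}. We derive the recurrence by the standard iteration of Bailey's lemma, as in \cite{Paule}.
\end{remark}

\begin{lemma}\label{recurrence}
We have $G_a(0)=1$, and for $n\ge1$,
\begin{equation}\label{rec}
G_a(n)=\frac{q^{2n-1}}{1-q^{2n}}\sum_{a'=2}^{M-2}q^{n|a-a'|}G_{a'}(n-1).
\end{equation}
\end{lemma}

\begin{proof}
For $1\le a\le M-1$ define
\[
H^M_a(n)=q^{n^2}\sum_{j\in\ZZ}\frac{(-1)^jq^{((M-2)j^2+(M-2a)j)/2}}{(q)_{n-j}(q)_{n+j}},
\]
and write $x=q^n$. Replacing $j$ by $-j$ shows that $H_a=H_{M-a}$. Next,
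\[
H_1(n)-xH_2(n)=q^{n^2}\sum_{j}\frac{(-1)^jq^{(M-2)j(j+1)/2}}{(q)_{n-1-j}(q)_{n+j}}=0,
\]
because the terms $j$ and $-1-j$ cancel. Since $1+x^2-xq^j-xq^{-j}=(1-q^{n+j})(1-q^{n-j})$, we also have
\[
(1+x^2)H_a(n)-xH_{a-1}(n)-xH_{a+1}(n)=q^{2n-1}H_a(n-1)
\]
for $2\le a\le M-2$.

Substitute $H_1(n)=xH_2(n)$ and $H_{M-1}(n)=xH_{M-2}(n)$. This gives a square linear system for $H_2(n),\dots,H_{M-2}(n)$. For $2\le a'\le M-2$, the function $a\mapsto x^{|a-a'|}$ satisfies the same two boundary relations, and
\[
(1+x^2)x^{|a-a'|}-x^{1+|a-1-a'|}-x^{1+|a+1-a'|}=(1-x^2)\delta_{aa'}.
\]
So the inverse matrix of the system is $\bigl(x^{|a-a'|}\bigr)/(1-x^2)$. Hence $H$ satisfies \eqref{rec} for $2\le a\le M-2$, and then also for $a=1$.

It remains to see that $H=G$. Clearly $G_1(n)=q^nG_2(n)$, so we may assume $2\le a\le R+1$. For $M=4,5$ the recurrence gives $H_2(n)=q^{n^2}/(q^\epsilon;q^\epsilon)_n=G_2(n)$. For $M\ge6$, definition \eqref{Gdef} gives
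\[
G^M_a(n)=q^{n^2}\sum_{l=0}^n\frac{G^{M-2}_{a-1}(l)}{(q)_{n-l}}.
\]
The same relation holds for $H$, by the limiting case
\[
\sum_{l}\frac{q^{l^2}}{(q)_{n-l}(q)_{l-j}(q)_{l+j}}=\frac{q^{j^2}}{(q)_{n-j}(q)_{n+j}}
\]
of the $q$-Chu-Vandermonde sum \cite[eq.~(3.3.10)]{Book}. Induction on $M$ completes the proof.
\end{proof}

\begin{lemma}\label{local}
If $k\in2\NN+(M-4)\NN$ and $k\ge1$, then $G_a^M$ is interpreted by a finite state SIP class with modulus $k$ in $R$ colors, defined by conditions on single parts and adjacent pairs.
\end{lemma}

\begin{proof}
In this proof put $\lambda_0=-1$ and $a_0=a$. Consider the partitions with labels $a_i\in\{2,\dots,M-2\}$ such that
\begin{equation}\label{ranks}
\lambda_i-\lambda_{i-1}-2-|a_i-a_{i-1}|\in2\NN\qquad(1\le i\le n).
\end{equation}
Since $\sum\lambda_i=-n+\sum(n+1-i)(\lambda_i-\lambda_{i-1})$, their generating function is
\[
q^{-n}\sum_{a_1,\dots,a_n}\prod_{i=1}^n\frac{q^{(n+1-i)(2+|a_i-a_{i-1}|)}}{1-q^{2(n+1-i)}}.
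\]
By Lemma~\ref{recurrence} this equals $G_a(n)$. We reduce the labels to $R$ colors in two ways.

First let $y_i=\lfloor a_i/2\rfloor$. By \eqref{ranks}, $a_i\equiv\lambda_i+a+1\pmod2$. So $a_i$ is determined by the color and parity of $\lambda_i$, and the remaining conditions are $a_i\le M-2$ and
\[
\lambda_i-\lambda_{i-1}\ge2+|a_i-a_{i-1}|.
\]
This class satisfies (C) for the modulus $2$. By Corollary~\ref{moduli} it admits every even modulus.

Now let $M=2R+3$, and put instead $y_i=|a_i-M/2|+1/2$, so that $y_0=R+2-a$. Then $|a_i-a_{i-1}|$ is $|y_i-y_{i-1}|$ if the two labels are on the same side of $M/2$, and is $y_i+y_{i-1}-1$ otherwise. These values have opposite parity. So the labels can be recovered one at a time from the colors and the parts, and \eqref{ranks} becomes
\begin{equation}\label{peaks}
\lambda_i-\lambda_{i-1}-2-|y_i-y_{i-1}|\in2\NN+\bigl(2\min(y_i,y_{i-1})-1\bigr)\NN.
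\end{equation}
Again (C) holds for the modulus $2$. The set on the right contains every integer $\ge2R-1=M-4$. Hence (i) holds for each $k\ge M-4$, and these are moduli by Corollary~\ref{moduli}.

Both classes are finite state, since only the last color, some parities and a bounded count of zeros need to be remembered.
\end{proof}

For \eqref{mod7}, the class \eqref{peaks} has two colors and excludes the part $1_2$. Adjacent parts differ by at least $2$. They differ by at least $3$ if their colors differ, and they do not differ by exactly $3$ if both have color $2$. For example, there are seven such partitions of $7$,
\[
7_1,\quad 7_2,\quad 1_1+6_1,\quad 1_1+6_2,\quad 2_1+5_1,\quad 2_1+5_2,\quad 2_2+5_1,
\]
and there are seven partitions of $7$ into parts $1,2,5,6$.

We turn to the modulus $1$. Let $y_1^*\le\cdots\le y_n^*$ be the colors of a partition rearranged in nondecreasing order, and put $y_0=y_0^*=0$. Let $z^+=\max(z,0)$, and let $\chi$ be $1$ on true statements and $0$ on false ones.

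\begin{lemma}\label{one}
Let $M$ be odd. The partitions in $R$ colors with
\begin{equation}\label{sorted}
g_i\ge y_i^*+y_{i-1}^*+(y_i^*-a+1)^+-(y_{i-1}^*-a+1)^++\chi(y_{i-1}>y_i)
\end{equation}
for all $i$ form an SIP class for every modulus, and this class interprets $G^M_a$. More precisely, the summand of \eqref{Gdef} generates the members that have $N_j$ parts of color at least $j$, for each $j$.
\end{lemma}

\begin{proof}
Condition (C) holds for every $k$. For $k=1$ there is one basis element for each word $y_1\cdots y_n$, given by equality in \eqref{sorted}. Its $i$th part is
\[
y_i^*+2\sum_{l<i}y_l^*+(y_i^*-a+1)^++\sum_{l\le i}\chi(y_{l-1}>y_l).
\]
Sum over $i$. The first two terms give $\sum_{i,l}\min(y_i,y_l)=N_1^2+\cdots+N_R^2$. The third gives $N_a+\cdots+N_R$. The fourth gives $\sum_l(n+1-l)\chi(y_{l-1}>y_l)$, which is the major index of the word $(R+1-y_n)\cdots(R+1-y_1)$.

By MacMahon's theorem \cite[Th.~3.7]{Book}, the generating function for the major index over the words with given $N_j$ is
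\[
\frac{(q)_n}{(q)_{N_1-N_2}\cdots(q)_{N_{R-1}-N_R}(q)_{N_R}}.
\]
Division by $(q)_n$ gives the summand of \eqref{Gdef}.
\end{proof}

For $M=7$, $a=3$ and $k=1$, we get $b_\BB(n)=q^{n^2}\sum_jq^{j^2}\qb nj$, exactly as \eqref{mod7} is written. The seven partitions of $7$ are now
\[
7_1,\quad 7_2,\quad 1_1+6_1,\quad 1_1+6_2,\quad 1_2+6_1,\quad 2_1+5_1,\quad 2_1+5_2.
\]

\section{The Excluded Moduli}\label{sec5}

Condition \eqref{sorted} requires us to sort all the colors. We now show that for $M\ge7$ no finite state rule can replace it.

\begin{lemma}\label{no}
Let $M$ and $k$ be odd, with $k<M-4$. Then no finite state SIP class with modulus $k$, in any number of colors, interprets $G^M_a$.
\end{lemma}

\begin{proof}
Here $M=2R+3$ and $k<2R-1$. Put $a=R+2-y$ in \eqref{rec}, and combine the terms $a'$ and $M-a'$. We find that $(q^k;q^k)_nG_a(n)$ has the form of the right side of \eqref{two}, with
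\[
B(x)=x^2\,\frac{x^k-1}{x^2-1}\,\Bigl(x^{|y-y'|}+x^{y+y'-1}\Bigr)_{1\le y,y'\le R}.
\]
Here $\tilde u$ is a unit vector and $\tilde v=(1,\dots,1)^T$. We have $h=-1$ for $a\ge2$, and $h=0$ for $a=1$, since $G_1(n)=q^nG_2(n)$. The entries of $B$ are positive and analytic for $x>0$.

Suppose that the class exists. Then Theorem~\ref{transfer} gives \eqref{two} as an identity of rational functions, and so for real $q>1$. By Theorem~\ref{compare} there is a matrix $C(x)$ over $\NN[x]$ with $\rho_C(x)=\rho_B(x)$ for $x>0$.

We expand $\rho_B$ at infinity. With $z=1/x$,
\[
B(x)=x^{k+2R-1}\,\frac{1-z^k}{1-z^2}\,(pp^T+E),\qquad p_y=z^{R-y},\quad E_{yy'}=z^{2R-1-|y-y'|}.
\]
Note that $E=O(z^R)$. At $z=0$ the matrix $pp^T+E$ has the simple eigenvalue $1$, and its other eigenvalues are $0$. So it has an eigenvalue $\nu(z)$, holomorphic near $0$, with $\nu(0)=1$. For small $z>0$ this is the spectral radius.

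From $\det(\nu I-E-pp^T)=0$ we get $p^T(\nu I-E)^{-1}p=1$, and therefore
\[
\nu=p^Tp+\nu^{-1}p^TEp+O(z^{2R}).
\]
Now $p^Tp=1+z^2+\cdots+z^{2R-2}$ is even in $z$, and
\[
p^TEp=\sum_{y,y'}z^{4R-1-2\max(y,y')}=O(z^{2R-1}).
\]
Hence $\nu(-z)/\nu(z)=1+O(z^{2R-1})$.

The function
\[
\sigma(x)=x^{k+2R-1}\,\frac{1-z^k}{1-z^2}\,\nu(z)
\]
is holomorphic for large $|x|$, and it equals $\rho_B(x)$ for large $x>0$. As $k$ is odd and less than $2R-1$, we have
\begin{equation}\label{violate}
\frac{|\sigma(-x)|}{\sigma(x)}=\frac{1+z^k}{1-z^k}\bigl(1+O(z^{2R-1})\bigr)>1
\end{equation}
for large $x>0$.

On the other hand, $\det(\sigma(x)I-C(x))$ vanishes for large $x>0$, and so for all large $|x|$. Thus $\sigma(-x)$ is an eigenvalue of $C(-x)$. For $x>0$, each entry of $C(-x)$ is at most the corresponding entry of $C(x)$ in absolute value. The same then holds for all powers of these matrices, so
\[
|\sigma(-x)|\le\rho_C(x)=\sigma(x).
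\]
This contradicts \eqref{violate}.
\end{proof}

\begin{remark}
Inequalities like the last one are familiar from the study of beta functions of Markov chains; see De Angelis \cite{DA1,DA2}. Theorem~\ref{compare} is what makes them available for $q$-series.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency follows from Lemmas~\ref{local} and \ref{one}, since extra colors may be left unused. For necessity, \eqref{rec} gives
\[
G_a(1)=\frac q{1-q^2}\sum_{a'=2}^{M-2}q^{|a-a'|}.
\]
The coefficients of $G_a(1)$ must be at most $m$, while $(1-q)G_a(1)\to(M-3)/2$ as $q\to1$. Hence $m\ge\lceil(M-3)/2\rceil=R$.

If $M$ is even, the sum equals $\pm1$ at $q=-1$, so $G_a(1)$ has a pole there. Since $(1-q^k)G_a(1)$ is a polynomial, $k$ is even. This proves (a), and it proves (b) for even $M$. For odd $M$, the positive integers outside $2\NN+(M-4)\NN$ are the odd numbers less than $M-4$. These are excluded by Lemma~\ref{no}.
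\end{proof}

\section{The Inner Indices}\label{sec6}

One may also ask that the index $j$ in \eqref{mod7} count parts of some kind. Say that a class interpreting $G^M_a$ \emph{records the indices} if there are numbers $\theta_j(y)\in\NN$ such that the summand of \eqref{Gdef} generates the members with $N_1$ parts and
\[
\theta_j(y_1)+\cdots+\theta_j(y_{N_1})=N_j\qquad(2\le j\le R).
\]
Dependence on residues modulo $k$ is included, since residues can be absorbed into the colors. The class of Lemma~\ref{one} records the indices.

\begin{theorem}\label{inner}
There is a finite state SIP class, with some modulus and some number of colors, that interprets $G_a^M$ and records the indices if and only if $M\le6$.
\end{theorem}

\begin{proof}
For $M=4,5$ there is no inner index, and Lemma~\ref{local} applies.

For $M=6$, take $N_1-N_2$ nonnegative integers of color $1$ and $N_2$ distinct positive integers of color $2$. Let the latter be odd if $a=3$ and even otherwise. List them all in nondecreasing order, with color $2$ first among equals. Add $2i-1$ to the $i$th entry, or $2i$ if $a=1$. The results are generated by the summand of \eqref{Gdef}. They are characterized by $g_1\ge y_1+\chi(a=1)$, by $g_i\ge1+y_i$ for $i>1$, and by a prescribed parity for the parts of color $2$. This is a finite state SIP class with modulus $2$.

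Now let $M\ge7$, and suppose that such a class exists with modulus $k$. Keep only the members with $N_j=0$ for all $j\ge3$. This forbids certain colors, so we still have a finite state SIP class. Give color $y$ the weight $t^{\theta_2(y)}$, and put
\[
D_n=\sum_jt^jq^{j^2}\qb nj,\qquad D_n'=\sum_jt^jq^{j^2+j}\qb nj.
\]
The members with $n$ parts are generated by $q^{n^2}D_n/(q)_n$ if $a\ge3$, by $q^{n^2}D_n'/(q)_n$ if $a=2$, and by $q^{n^2+n}D_n'/(q)_n$ if $a=1$. The identities
\[
\qb nj=\qb{n-1}j+q^{n-j}\qb{n-1}{j-1},\qquad (q^j-q^n)\qb nj=q^j(1-q^n)\qb{n-1}j
\]
give
\[
D_n=D_{n-1}+tq^nD'_{n-1},\qquad D_n'=q^nD_n+(1-q^n)D'_{n-1}
\]
(compare \cite{Chapman} for $t=1$). So \eqref{two} holds with a matrix $A$ over $\NN[x,t]$ and with
\[
B(x)=x^2(1+x+\cdots+x^{k-1})\begin{pmatrix}1&tx\\x&1-x+tx^2\end{pmatrix}.
\]
The eigenvalues of $B(4)$ are $\kappa\Lambda_\pm(t)$, where $\kappa=16(4^k-1)/3$ and
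\[
\Lambda_\pm(t)=8t-1\pm\sqrt{(8t-1)^2+3}.
\]

For $t\ge1$ the entries of $B$ are positive, and Theorem~\ref{compare} applies. The graph of $A$ is the same for all $t>0$. So for one block $C$, the spectral radius of $C(4)$ is $\kappa\Lambda_+(t)$ for uncountably many $t$. By analyticity this holds for all $t>0$.

The polynomial $\det(\kappa\Lambda I-C(4))$ in $\Lambda$ and $t$ thus vanishes at $\Lambda=\Lambda_+(t)$. Since $\Lambda_+$ is not a rational function of $t$, the polynomial also vanishes at the conjugate $\Lambda_-(t)$. But $|\Lambda_-(t)|>\Lambda_+(t)$ for $0<t<1/8$. So $C(4)$ has an eigenvalue whose absolute value exceeds its spectral radius, which is absurd.
\end{proof}

\section{Conclusion}

Two questions remain open.

First, Theorem~\ref{gf} describes the generating functions of all SIP classes, but we have no equally explicit description for finite state classes. Theorem~\ref{compare} gives a necessary condition, and for the series \eqref{Gdef} it excludes exactly the moduli that our constructions miss. We do not know how generally this happens.

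Second, Theorem~\ref{main} concerns the series as Andrews grouped it in \eqref{mod7}, with $N_1$ counting the parts. It does not exclude a finite state class of modulus $1$ that leads to a different series with the same sum. Such a class would give a new expansion of the product in \eqref{mod7}.

\end{document}
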